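\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\res}{\upharpoonright}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}

\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the dual Ramsey theorem for trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solecki's dual Ramsey theorem for trees contains both the Graham--Rothschild theorem and Leeb's Ramsey theorem for trees. We give a short proof of it that quotes nothing but the Hales--Jewett theorem. A single induction, with one application of the Hales--Jewett theorem at each step, shows that the color of a rigid surjection can be made to depend only on its injection. What remains is Leeb's theorem, of which we include an elementary proof.
\end{abstract}

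\maketitle

\section{Introduction}

Ramsey's theorem concerns increasing injections between finite linear orders. Graham and Rothschild \cite{GrRo71} proved its analogue for rigid surjections between linear orders, while Deuber \cite{Deu} and Leeb (see \cite{GrRo75}) proved analogues for embeddings between trees. In \cite{So}, Solecki defined rigid surjections between ordered trees and gave a Ramsey theorem for them that contains the theorems of Graham--Rothschild and of Leeb. Its main lemma was later used by Junge \cite{Ju} to compute self-dual Ramsey degrees of trees. A different dual Ramsey theorem, for variable words indexed by homogeneous trees, is due to Todorcevic and Tyros \cite{ToTy}.

The argument in \cite{So}, the only one for Solecki's theorem that we know of, runs inside the abstract Ramsey theory of \cite{Sol}. It first treats a special class of maps, the sealed rigid surjections. The pigeonhole principle for this class is approached through a product form of the left-variable Hales--Jewett theorem, which is transferred to certain trees of sequences. The general case is then recovered with the aid of conjugate leaves.

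The purpose of this paper is to give a proof that needs none of these devices. A rigid surjection is given by an embedding, called its injection, together with a choice of values at the vertices outside the image of that embedding. We deal with these two pieces of data separately. The embedding is taken care of by Leeb's theorem, and our main task is to make the color independent of the remaining values. Since embeddings preserve meets, above a vertex outside the image, the image can continue in at most one direction. We treat one vertex and one direction at a time, by stacking copies of the part of the tree that lies above the vertex but not in that direction. This creates many new vertices to be treated, but a simple count shows that the process stops.

Several ingredients come from earlier work. Replacing a vertex by a chain that carries a variable word, and following the first occurrence of the variable, is taken from \cite[Section~4.3]{So}. Making a coloring insensitive to one change after another is familiar from Shelah's proof of the Hales--Jewett theorem \cite{Sh}, and \cite{ToTy} contains results of this kind for words on trees. The stacking is the pumping operation from the theory of tree automata, and the termination argument is of the type found in \cite{DeMa} and \cite{KiPa}. What we add is the separation described above and the induction over directions that carries it out.

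Section~\ref{S:thm} contains the definitions and the statement of the theorem. In Section~\ref{S:tools}, we state the Hales--Jewett theorem and, to keep the paper self-contained, prove Leeb's theorem. The main argument is in Section~\ref{S:proof}.

\section{The theorem and its context}\label{S:thm}

\subsection{Ordered trees}

We write $[n]=\{1,\dots,n\}$. A {\em tree} is a finite partial order $(T,\sqsubseteq)$ that has a least element, the {\em root}, and in which the predecessors of any vertex form a chain. A vertex counts as its own predecessor. The largest common predecessor of $x$ and $y$ is denoted by $x\wedge y$. A tree is {\em ordered} if the immediate successors of each vertex come with a linear order.

For a vertex $x$ of an ordered tree $T$, the {\em cone} of $x$ is
\[
T(x)=\{y\in T\mid x\sqsubseteq y\}.
\]
For $k\geq 1$, let
\[
T(x,k)
\]
be the cone of the $k$-th immediate successor of $x$, or the empty set if $x$ has fewer than $k$ immediate successors. The lexicographic order on $T$ is defined by letting $x\leq y$ if either $x\sqsubseteq y$, or $x\in T(z,k)$ and $y\in T(z,l)$ for some $z$ and some $k<l$. This order is linear, and cones are intervals in it.

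A {\em weak embedding} between ordered trees is an injective map that preserves $\wedge$ and $\leq$. It is an {\em embedding} if it also preserves the root. For a weak embedding $e$, we have $x\sqsubseteq y$ if and only if $e(x)\sqsubseteq e(y)$. The following criterion is immediate from the definitions: $e\colon S\to T$ is a weak embedding provided that, for each $x\in S$ with $r$ immediate successors, there are $k_1<\dots<k_r$ such that
\begin{equation}\label{E:crit}
e[S(x,l)]\subseteq T(e(x),k_l)\quad\hbox{for all } l\in[r].
\end{equation}

\subsection{Rigid surjections}

\begin{definition}[\cite{So}]
A map $f\colon T\to S$ between ordered trees is a {\em rigid surjection} if there is an embedding $e\colon S\to T$ with
\[
f(e(s))=s\ \hbox{ for all } s\in S\qquad\hbox{and}\qquad e(f(x))\sqsubseteq x\ \hbox{ for all }x\in T.
\]
\end{definition}

Here $e(s)$ is the $\sqsubseteq$-least element of $f^{-1}(s)$, so $e$ is unique. It is called the {\em injection} of $f$, and we denote it by $e_f$. We record two observations.

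\begin{enumerate}
\item[(a)] If $f\colon T\to S$ and $g\colon U\to T$ are rigid surjections, then $f\circ g$ is a rigid surjection with injection $e_g\circ e_f$. Indeed, $f\circ g\circ e_g\circ e_f$ is the identity, and $e_g(e_f(f(g(x))))\sqsubseteq e_g(g(x))\sqsubseteq x$ for $x\in U$.

\item[(b)] Let $e\colon S\to T$ be an embedding. The rigid surjections with injection $e$ are obtained by letting $f=e^{-1}$ on $e[S]$ and choosing, independently for each $x\notin e[S]$, a value $f(x)$ with $e(f(x))\sqsubseteq x$. The root of $S$ is always an admissible value, so $e$ is the injection of at least one rigid surjection.
\end{enumerate}

\subsection{The main theorem}

A {\em $b$-coloring} of a set is a function from that set to a set with $b$ elements. We will prove the following result, which is \cite[Theorem~2.3]{So}.

\begin{theorem}[Solecki]\label{T:main}
For all ordered trees $S$ and $T$ and every $b\geq 1$, there is an ordered tree $U$ with the following property. Whenever the rigid surjections from $U$ to $S$ are $b$-colored, there is a rigid surjection $g_0\colon U\to T$ such that the maps $f\circ g_0$, with $f\colon T\to S$ a rigid surjection, all have the same color.
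\end{theorem}

\section{The tools: the theorems of Hales--Jewett and of Leeb}\label{S:tools}

\subsection{The Hales--Jewett theorem}

Let $A$ be a set and let $t\notin A$. For a word $w\in (A\cup\{t\})^N$ and $a\in A$, we denote by $w[a]\in A^N$ the result of replacing each occurrence of $t$ in $w$ by $a$. The theorem below is the only result that we use without proof.

\begin{theorem}[Hales--Jewett \cite{HaJe}]\label{T:HJ}
For every finite non-empty set $A$ and every $r\geq 1$, there is $N\geq 1$ such that, for each $r$-coloring of $A^N$, there is $w\in(A\cup\{t\})^N$ in which $t$ occurs and for which $\{w[a]\mid a\in A\}$ is monochromatic.
\end{theorem}

\subsection{Leeb's theorem}

We claim no novelty for this subsection, and a reader who knows Theorem~\ref{T:leeb} can skip it. The lemma is folklore. The induction that follows it is modeled on the scheme of \cite{Sol} and \cite{So2}.

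\begin{lemma}\label{L:pig}
For every ordered tree $W$ and every $b\geq 1$, there is an ordered tree $W^*$ such that, for each $b$-coloring of the vertices of $W^*$, some embedding of $W$ into $W^*$ sends all non-root vertices to vertices of one color.
\end{lemma}

\begin{proof}
Let $D_n$ be the ordered tree of all sequences in $[r]$ of length less than $n$, with $D_0=\emptyset$. Fix $r,h\geq 1$ so large that $W$ embeds into $D_{h+1}$. By a copy of $D_n$ we mean its image under a weak embedding.

If $D_{n_1+\dots+n_b}$ is colored with colors $1,\dots,b$, then for some $i$ it contains a copy of $D_{n_i}$ of color $i$. This is trivial if some $n_i$ is $0$. Otherwise, let $i$ be the color of the root and argue by induction on the sum, applying the hypothesis, with $n_i$ lowered by $1$, to the cones of the $r$ immediate successors of the root. Either one of these cones contains a copy of $D_{n_j}$ of color $j$ for some $j\neq i$, or each of them contains a copy of $D_{n_i-1}$ of color $i$. In the second case, these copies and the root form a copy of $D_{n_i}$.

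Let $W^*$ have a root with $br$ immediate successors, each with cone isomorphic to $D_{bh}$. Each of these cones contains a monochromatic copy of $D_h$, and $r$ of the copies have the same color. Together with the root, they form the image of an embedding of $D_{h+1}$.
\end{proof}

\begin{theorem}[Leeb]\label{T:leeb}
For all ordered trees $S$ and $T$ and every $b\geq1$, there is an ordered tree $V$ such that, for each $b$-coloring of the embeddings of $S$ into $V$, there is an embedding $j\colon T\to V$ for which the maps $j\circ e$, with $e\colon S\to T$ an embedding, all have the same color.
\end{theorem}

\begin{proof}
We use induction on $|S|$. If $|S|=1$, take $V=T$. Otherwise, let $v$ be the $\leq$-largest vertex of $S$, let $u$ be its immediate $\sqsubseteq$-predecessor, and let $S'=S\setminus\{v\}$. Let $V_0$ satisfy the theorem for $S'$, $T$, and $b$. List the embeddings of $S'$ into $V_0$ as $q_1,\dots,q_n$ so that $z_1\geq\dots\geq z_n$, where $z_i=\max q_i[S']$. Note that $q_i(u)\sqsubseteq z_i$.

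We define trees $V_1,\dots,V_n$ so that $V_i$ and $V_{i-1}$ have the same initial segment $\{x\mid x\leq z_i\}$. In particular, $q_i$ will be an embedding into each of $V_0,\dots,V_i$. Given $V_{i-1}$, let $W_i$ consist of $q_i(u)$ and the cones of those immediate successors of $q_i(u)$ that are larger than $z_i$. The extensions of $q_i$ to embeddings of $S$ into $V_{i-1}$ are obtained precisely by sending $v$ to a non-root vertex of $W_i$. Form $V_i$ by replacing $W_i$ with the tree $W_i^*$ from Lemma~\ref{L:pig}, keeping $q_i(u)$ as its root and placing the new immediate successors of $q_i(u)$ last. The extensions of $q_i$ to embeddings of $S$ into $V_i$ correspond in the same way to the non-root vertices of $W_i^*$. Every embedding of $W_i$ into $W_i^*$ extends, by the identity, to an embedding of $V_{i-1}$ into $V_i$.

Let $V=V_n$, and let the embeddings of $S$ into $V$ be $b$-colored. For $i=n,\dots,1$ in turn, Lemma~\ref{L:pig} gives an embedding $j_i\colon V_{i-1}\to V_i$ that fixes all $x\leq z_i$ and is such that the color of $j_n\circ\dots\circ j_i\circ e$ is the same for all embeddings $e\colon S\to V_{i-1}$ extending $q_i$. Put $J=j_n\circ\dots\circ j_1$. Since $j_1,\dots,j_{i-1}$ fix $q_i[S']$ pointwise, the color of $J\circ e$ is the same for all embeddings $e\colon S\to V_0$ extending $q_i$. Give $q_i$ this color, or an arbitrary color if it has no such extension. Let $j'\colon T\to V_0$ be obtained for this coloring from the choice of $V_0$. Then $j=J\circ j'$ is as required.
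\end{proof}

\section{The proof of Theorem~\ref{T:main}}\label{S:proof}

Fix $S$ and $b$, and write $R(T)$ for the set of rigid surjections from $T$ to $S$. In Section~\ref{Su:stable}, we state a proposition that removes the dependence of a coloring on the values at certain vertices. We prove it in Section~\ref{Su:ind} and deduce the theorem in Section~\ref{Su:end}.

\subsection{Stable colorings}\label{Su:stable}

Fix $d\geq 1$. A {\em weight} on an ordered tree $T$ is a function $m\colon T\to\{0,\dots,d\}$ that vanishes at the root and satisfies $m(x)\leq m(y)$ whenever $x\sqsubseteq y$. One should think of $m(x)$ as the number of directions that are to be treated at $x$.

Given a weight $m$ and an embedding $e\colon S\to T$, call a vertex $x\in T$ {\em free for} $e$ if
\begin{equation}\label{E:free}
e[S]\cap T(x)\subseteq T(x,l)\quad\hbox{for some } l \hbox{ with } 1\leq l\leq m(x).
\end{equation}
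In particular, $x$ is free for $e$ if $m(x)>0$ and $e[S]$ misses $T(x)$.

A coloring of $R(T)$ is {\em $m$-stable} if $f$ and $f'$ have the same color whenever they have the same injection $e$ and differ only at vertices that are free for $e$. By observation (b), we can pass from $f$ to $f'$ by changing one value at a time. So it suffices to check stability for maps that differ at a single vertex.

\begin{proposition}\label{P:stable}
Let $m$ be a weight on an ordered tree $T$. There is an ordered tree $U$ such that, for each $b$-coloring $c$ of $R(U)$, there is a rigid surjection $g\colon U\to T$ for which the coloring $f\mapsto c(f\circ g)$ of $R(T)$ is $m$-stable.
\end{proposition}

\subsection{Proof of Proposition~\ref{P:stable}}\label{Su:ind}

For $x\in T$, let
\[
\rho(x)=(n_d,\dots,n_1),
\]
where $n_k$ is the number of predecessors of $x$ of weight $k$. We compare such tuples lexicographically. The {\em rank} of $(T,m)$ is the pair consisting of the largest value of $\rho$ and the number of vertices at which this value is attained. Ranks are elements of ${\mathbb N}^{d+1}$, which is well ordered lexicographically, and we argue by induction on the rank.

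If $m$ is identically $0$, then no vertex is free, and we take $U=T$. Otherwise, pick a vertex at which $\rho$ is largest, and let $t$ be its least predecessor of positive weight. Put
\[
k=m(t),\qquad A=\{x\in T\mid x\sqsubseteq t,\ x\neq t\},\qquad K=T(t)\setminus T(t,k).
\]
The set $A$ contains the root, and $m$ vanishes on it. Let $N$ be given by Theorem~\ref{T:HJ} for the alphabet $A$ and $b^{|R(T)|}$ colors.

\subsubsection{A tree of smaller rank}

We form an ordered tree $T'$ by replacing $K$ with $N$ copies $K^1,\dots,K^N$ of it, stacked one on another. Write $x^i$ for the copy in $K^i$ of $x\in K$. The vertex $t^1$ takes the place of $t$. For $i<N$, we insert $t^{i+1}$ as the $k$-th immediate successor of $t^i$, and we attach $T(t,k)$ in the same position above $t^N$. If $t$ has fewer than $k$ immediate successors, then $t^{i+1}$ is made the last immediate successor of $t^i$, and nothing is attached above $t^N$. For example, write $t(X,Y,Z)$ for a vertex $t$ whose immediate successors have cones $X,Y,Z$. If $k=2$ and $N=3$, then
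\[
t(X,Y,Z)\quad\hbox{becomes}\quad t^1\bigl(X^1,\ t^2\bigl(X^2,\ t^3(X^3,Y,Z^3),\ Z^2\bigr),\ Z^1\bigr).
\]

For $i\in[N]$, let $j_i\colon T\to T'$ be the identity on $T\setminus K$ and send $x\in K$ to $x^i$. By construction,
\begin{equation}\label{E:dir}
j_i[T(x,l)]\subseteq T'(j_i(x),l)\quad\hbox{for all }x\in T\hbox{ and }l\geq 1.
\end{equation}
So $j_i$ is an embedding by \eqref{E:crit}. Every vertex of $T'$ lies in the image of some $j_i$, and we define
\[
m'(t^i)=k-1\qquad\hbox{and}\qquad m'(j_i(x))=m(x)\ \hbox{ for }x\neq t.
\]
Since $m$ vanishes on $A$ and is at least $k$ on $T(t)$, the function $m'$ is a weight on $T'$.

If $x\notin T(t)$, then $x$ has just one copy in $T'$, and its value of $\rho$ is unchanged. If $x\in T(t)$, then the predecessors of $j_i(x)$ have the same weights as those of $x$, except that one weight $k$ is replaced by several weights $k-1$. Hence $\rho(j_i(x))<\rho(x)$. Now $T(t)$ contains a vertex at which $\rho$ is largest. So, in passing to $T'$, either the largest value of $\rho$ drops, or it stays the same and is attained fewer times. Thus $(T',m')$ has smaller rank than $(T,m)$.

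Let $U$ satisfy the proposition for $(T',m')$. We show that it does so for $(T,m)$ as well. Given a $b$-coloring $c$ of $R(U)$, choose a rigid surjection $g'\colon U\to T'$ such that the coloring $c'(f)=c(f\circ g')$ of $R(T')$ is $m'$-stable. It is enough to find a rigid surjection $g\colon T'\to T$ for which $f\mapsto c'(f\circ g)$ is $m$-stable, as $g\circ g'$ is then the required map.

\subsubsection{The choice of $g$}

For $w\in(A\cup\{t\})^N$, let $h_w\colon T'\to T$ be the identity on $T\setminus K$, send each $t^i$ to $w_i$, and send all other vertices to the root. Let
\[
P=\{f\in R(T)\mid e_f[S]\cap K=\emptyset\}.
\]
If $w\in A^N$, then $h_w$ takes its values in $T\setminus K$, and $h_w(y)\sqsubseteq y$ holds in $T'$ for all $y$. It follows that, for $f\in P$, the map $f\circ h_w$ belongs to $R(T')$. Its injection is $e_f$ regarded as a map into $T'$, that is, $j_i\circ e_f$ for any $i$.

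Color each $w\in A^N$ by the tuple $\bigl(c'(f\circ h_w)\bigr)_{f\in P}$. By the choice of $N$, there is a word $w\in(A\cup\{t\})^N$ in which $t$ occurs and such that
\begin{equation}\label{E:line}
c'(f\circ h_{w[a]})=c'(f\circ h_{w[a']})\quad\hbox{for all }f\in P\hbox{ and }a,a'\in A.
\end{equation}
Let $p$ be least with $w_p=t$. Define $g\colon T'\to T$ by
\[
g(x^p)=x\ \hbox{ for }x\in K,\qquad g(y)=h_w(y)\ \hbox{ for }y\notin K^p.
\]
Then $g\circ j_p$ is the identity. A vertex $y$ outside $j_p[T]$ lies above $t^1$, and either $g(y)\in A$, or $g(y)=t$ and $y=t^i$ with $i>p$. In both cases $j_p(g(y))\sqsubseteq y$. So $g$ is a rigid surjection with injection $j_p$.

\subsubsection{Verification of stability}

Let $f,f'\in R(T)$ have the same injection $e$ and differ only at a vertex $x$ that is free for $e$. Fix $l$ as in \eqref{E:free}. The maps $f\circ g$ and $f'\circ g$ have the same injection $e'=j_p\circ e$, and they differ only on $g^{-1}(x)$. Since $j_p$ is an embedding, \eqref{E:free} and \eqref{E:dir} give
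\begin{equation}\label{E:push}
e'[S]\cap T'(j_p(x))\subseteq T'(j_p(x),l).
\end{equation}
We show that $c'(f\circ g)=c'(f'\circ g)$, using $m'$-stability of $c'$.

\smallskip

\noindent {\em Case 1: $x\neq t$.} Since $m(x)>0$, we have $x\notin A$, and so $g^{-1}(x)=\{j_p(x)\}$. The vertex $j_p(x)$ has weight $m(x)\geq l$. By \eqref{E:push}, it is free for $e'$, and the equality follows.

\smallskip

\noindent {\em Case 2: $x=t$ and $l<k$.} The set $g^{-1}(t)$ consists of vertices $t^i$ with $i\geq p$, which have weight $k-1\geq l\geq 1$. The vertex $t^p$ is free for $e'$ by \eqref{E:push}. For $i>p$, we have $j_p[T]\cap T'(t^i)=T(t,k)$, and $e[S]$ misses $T(t,k)$ since $l\neq k$. So $e'[S]$ misses $T'(t^i)$, and $t^i$ is free for $e'$ too. Again the equality follows.

\smallskip

\noindent {\em Case 3: $x=t$ and $l=k$.} Now $e[S]$ misses $K$, so $f,f'\in P$. The vertex $a=e(f(t))$ is a predecessor of $t$ that lies in $e[S]$. Hence $a\in A$ and $f(a)=f(t)$. It follows that $f\circ g$ and $f\circ h_{w[a]}$, both of which have injection $e'$, differ only on $K^p\setminus\{t^p\}$. A vertex of this set has positive weight, and its cone is contained in $K^p$, which $e'[S]$ misses. So it is free for $e'$. Therefore $c'(f\circ g)=c'(f\circ h_{w[a]})$. In the same way, $c'(f'\circ g)=c'(f'\circ h_{w[a']})$ for $a'=e(f'(t))\in A$. Finally, $f\circ h_{w[a']}=f'\circ h_{w[a']}$, since $h_{w[a']}$ does not take the value $t$. By \eqref{E:line},
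\[
c'(f\circ g)=c'(f\circ h_{w[a]})=c'(f\circ h_{w[a']})=c'(f'\circ h_{w[a']})=c'(f'\circ g).
\]
This completes the proof of Proposition~\ref{P:stable}. \qed

\subsection{Proof of Theorem~\ref{T:main} from Proposition~\ref{P:stable}}\label{Su:end}

Let $V$ be given by Theorem~\ref{T:leeb} for $S$, $T$, and $b$. Choose $d\geq 1$ so that no vertex of $V$ has more than $d$ immediate successors, and let $m$ be $0$ at the root of $V$ and $d$ elsewhere. For an embedding $e\colon S\to V$, every $x\notin e[S]$ is free for $e$. Indeed, $x$ is not the root, and $e[S]$, being closed under $\wedge$, meets at most one of the sets $V(x,1),\dots,V(x,d)$. Thus, under an $m$-stable coloring of $R(V)$, the color of a map depends only on its injection.

Let $U$ be given by Proposition~\ref{P:stable} for $(V,m)$, and let $c$ be a $b$-coloring of $R(U)$. We obtain a rigid surjection $g\colon U\to V$ and, in view of observation (b), a $b$-coloring $\chi$ of the embeddings of $S$ into $V$ such that
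\[
c(f\circ g)=\chi(e_f)\quad\hbox{for all }f\in R(V).
\]
By the choice of $V$, there is an embedding $j\colon T\to V$ such that $\chi(j\circ e)$ is the same for all embeddings $e\colon S\to T$. Using (b), take a rigid surjection $h\colon V\to T$ with injection $j$, and put $g_0=h\circ g$. By (a), $g_0$ is a rigid surjection, and for every $f\in R(T)$ we have
\[
c(f\circ g_0)=\chi(e_{f\circ h})=\chi(j\circ e_f).
\]
This color does not depend on $f$, which proves the theorem. \qed

\end{document}
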